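# Hamiltonian Flow Equations in Daubechies Wavelet Basis at Arbitrary Resolution and Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the separation of length scales by Similarity Renormalization Group (SRG) flow equations in a Daubechies wavelet basis of any order $K\ge3$. This separation has so far been demonstrated numerically, for quadratic theories in $1+1$ dimensions and up to resolution 4. Using the sign generator, we prove it at every resolution. For any number of scalar fields in any dimension, with any mass matrix $M(x)\ge m^2$, the coarsest block reproduces every normal mode with $\omega^2<m^2+\pi^2$. The error bound is explicit, exponentially small and independent of the truncation, and the threshold is optimal. A bound of the same form holds for $\phi^4$ theory on a circle, at every coupling and without an ultraviolet cutoff. For constant mass matrices, the total coupling between resolutions falls as the inverse flow parameter, uniformly in volume and resolution. In one dimension the accompanying loss of locality is within a factor 1.4 of the least possible. Finally, we prove that the Wegner generator of earlier studies gives the correct low frequencies at every resolution in $1+1$ dimensions, but can select a wrong normal mode in $2+1$ dimensions.

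## I. Introduction

Wilson proposed in 1965 that a quantum field be resolved into localized oscillators, ordered by length scale and treated one scale at a time [1]. Two later developments made this proposal concrete. Daubechies constructed orthonormal bases of compactly supported wavelets [2]. Głazek and Wilson [3] and Wegner [4] introduced the SRG, which removes selected couplings from a Hamiltonian by a continuous unitary transformation.

Michlin, Polyzou and Bulut [5] combined the two methods for a free scalar field truncated at resolution 1. Basak and Ratabole [6] reached resolution 2, and treated two fields with mass mixing at resolution 1. Basak, Chakraborty and Mathur [7] recently carried the free field to resolution 4. All three studies integrate Wegner's equation numerically, with $K=3$, in a one-dimensional box of length 10 or 20. They find that the Hamiltonian approaches a block diagonal form whose coarsest block has the low-lying frequencies.

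Several questions are left open by these studies. As Refs. [5,6] point out, the flow may stall at degeneracies, it may slow down at large volume and resolution, and interacting theories may need another generator. Related work has truncated $\phi^4$ theory in a momentum-space Daubechies basis [8]. It is also known that wavelets with sharp momentum support decouple free fields exactly, at the price of long tails [9,10].

In this paper we use the sign generator of Mielke [11], in the block form of Knetter and Uhrig [12]. Its flow is the Toda flow, whose solution and convergence for a fixed finite matrix are classical [13]. That theory does not determine which eigenvalues of a given Hamiltonian reach the coarse block, and its rates depend on level spacings that vanish at large volume. We settle both points by proving sharp inequalities for the Daubechies basis. This extends Refs. [5–7] in five ways.

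1. For every mass matrix, dimension and truncation, all modes below an optimal threshold enter the coarse block, with a universal error bound, Eq. (19).
2. For constant mass matrices, all resolutions decouple at a uniform rate in operator norm, Eq. (22).
3. The error bound extends to continuum $\phi^4$ theory at any coupling, Eq. (28).
4. Decoupling and locality obey an uncertainty relation, which the flow nearly saturates, Eqs. (30) and (31).
5. For Wegner's generator we prove convergence of the low modes at every resolution, Eq. (33), and give a counterexample in two space dimensions, Eq. (35).

The paper is organized as follows. Sec. II derives the properties of the basis that we need, and Sec. III those of the flow. Coupled scalar fields are treated in the wavelet basis in Sec. IV and in the Fourier basis in Sec. V. Sec. VI treats $\phi^4$ theory. Secs. VII and VIII analyse locality and Wegner's generator, and Sec. IX concludes.

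## II. Properties of the Daubechies wavelet basis

Let $s(x)$ be the Daubechies scaling function of order $K\ge3$, with filter coefficients $h_n$. It is continuously differentiable and supported in $[0,2K-1]$. The functions $2^{l/2}s(2^lx-n)$ span the resolution $l$ space $\mathcal H^l$, and $\mathcal H^{l+1}=\mathcal H^l\oplus\mathcal W^l$. We write $P_l$ for the projector onto $\mathcal H^l$. Space is either the line or a circle of integer length $L$. On the circle the basis is periodized and momenta are multiples of $2\pi/L$.

We use the standard formulas [2]

$$
A(\theta):=\tfrac12\Big|\sum_n h_ne^{-in\theta}\Big|^2=1-B(\theta),\qquad B(\theta)=c_K\int_0^\theta\sin^{2K-1}t\,dt, \tag{1}
$$

$$
\Phi(q):=|\hat s(q)|^2=\prod_{j\ge1}A(q/2^j),\qquad \sum_n\Phi(p+2\pi n)=1. \tag{2}
$$

Here $c_3=15/16$, $c_{K+1}/c_K=(2K+1)/2K$ and $B(\theta)=A(\pi-\theta)$. The function $A$ decreases on $[0,\pi]$, so $\Phi$ decreases on $[0,2\pi]$. A subscript 3 denotes the case $K=3$, and $y:=\sin^2(\theta/2)$.

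Two elementary bounds follow. The first is

$$
B(\theta)\le B_3(\theta)=y^3(10-15y+6y^2)\le 2\theta^2/\pi^2,\qquad 0\le\theta\le\pi/2. \tag{3}
$$

All three functions run from $0$ to $1/2$. The ratio $B'/B_3'$ is nondecreasing, which gives the left inequality. The ratio $B_3'(\theta)/\theta$ starts at zero, has one maximum and ends at $15/(8\pi)>4/\pi^2$. Hence $B_3-2\theta^2/\pi^2$ first decreases and then increases, which gives the right inequality.

For the second bound, put $p=\pi t$ with $0\le t\le1$. Since $B_3\le10(\theta/2)^6$,

$$
\beta:=1-\Phi(p/2)\le\sum_{j\ge2}B(p/2^j)\le0.04\,t^6,\qquad \Phi(p)=A(p/2)(1-\beta)\ge0.48 . \tag{4}
$$

We now prove the central inequality of the paper. For every $K\ge3$ and $l\ge0$,

$$
-\partial_x^2\ \ge\ 4^l\pi^2\,(1-P_l) \tag{5}
$$

as quadratic forms. Criteria for a space of translates to attain such a sharp constant were developed by Vinogradov and Ulitskaya; see Ref. [14]. Eq. (6) below is a criterion of that kind. We are not aware of an earlier verification for the Daubechies spaces.

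By scaling, it suffices to take $l=0$. Both sides of Eq. (5) then mix only the aliases $q=p+2\pi n$ of one momentum $p$. By symmetry and continuity we may assume $p=\pi t$ with $0<t<1$. On these aliases $P_0$ projects onto the unit vector $v_q=\hat s(q)$. With $z_q=|q^2/\pi^2-1|$, we must show that

$$
z_p|f_p|^2\le|\langle v,f\rangle|^2+\sum_{q\ne p}z_q|f_q|^2 .
$$

Apply the Cauchy–Schwarz inequality to $\bar v_pf_p=\langle v,f\rangle-\sum_{q\ne p}\bar v_qf_q$. This shows that it is enough to prove

$$
S:=\frac{\Phi(p)}{z_p}-\sum_{q\ne p}\frac{\Phi(q)}{z_q}\ \ge1 . \tag{6}
$$

Evaluate $A$ and $B$ at $p/2$. We have $z_p=1-t^2$, and the aliases $q\ne p$ have total weight $B(1-\beta)+\beta$. The alias $p-2\pi$ has $z=(1-t)(3-t)$ and weight $B\,\Phi(\pi-p/2)\le B(1-\beta)$. Every other alias has $z\ge(1+t)(3-t)$. Therefore

$$
(1+t)(3-t)\,S\ \ge\ (1-\beta)\,\frac{3-t-4B}{1-t}-\beta .
$$

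By Eq. (3), $3-t-4B\ge3-t-2t^2=(1-t)(3+2t)$. By Eq. (4), the right side is then at least

$$
3+2t-6\beta\ \ge\ 3+2t-t^2=(1+t)(3-t).
$$

This proves Eq. (6), and hence Eq. (5).

The constant is optimal. On a circle of even length, $\mathcal H^l$ has dimension $2^lL$, while $-\partial_x^2$ has $2^lL+1$ eigenvalues not exceeding $4^l\pi^2$. No space of that dimension admits a larger constant.

In $d$ space dimensions the resolution $l$ projector is $P_l^{\otimes d}$. Since $1-P_l^{\otimes d}$ is at most the sum of the $d$ one-dimensional projectors $1-P_l$,

$$
-\nabla^2\ \ge\ 4^l\pi^2\,(1-P_l^{\otimes d}). \tag{7}
$$

We also need the dispersion relation of the truncated theory. The overlap integrals $\int s'(x)s'(x-n)\,dx$ are the Fourier coefficients of

$$
D(\theta)=\sum_n(\theta+2\pi n)^2\,\Phi(\theta+2\pi n).
$$

This is a cosine polynomial of degree at most $2K-2$. By Eq. (2), it satisfies $D(\theta)\ge\theta^2$ on $[0,\pi]$ and

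$$
D(2\theta)=4\big[A(\theta)D(\theta)+B(\theta)D(\pi-\theta)\big]. \tag{8}
$$

For $K=3$ the overlap integrals at $n=0,\dots,4$ are $\frac{295}{56},-\frac{356}{105},\frac{92}{105},-\frac4{35},-\frac3{560}$ [5,15]. They give

$$
D_3=4y+\tfrac43y^2+\tfrac{352}{35}y^3-\tfrac{48}{35}y^4, \tag{9}
$$

which has a positive derivative on $0<\theta<\pi$. We claim that for every $K\ge3$, $D'>0$ on $(0,\pi/2]$ and

$$
D(\theta)<D(\theta')\qquad\text{whenever } 0\le\theta\le\pi/2,\quad \theta<\theta'\le\pi . \tag{10}
$$

Let $K\ge4$, and let $T$ be the positivity-preserving operator on the right side of Eq. (8). Eq. (3) and the monotonicity of $D_3$ give $TD_3\le D_3$, so $T^nD_3\le D_3$. On the other hand, $T^nD_3(\theta)$ is at least the sum of $q^2\Phi(q)$ over the aliases of $\theta$ with $|q|<2^n\pi$. Hence $D\le D_3$. The series $\theta^2=4y+\frac43y^2+\frac{32}{45}y^3+\frac{16}{35}y^4+\cdots$ has positive coefficients, so on $[0,\pi]$

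$$
0\le D_3-D\le D_3-\theta^2\le\big(\tfrac{352}{35}-\tfrac{32}{45}\big)y^3-\tfrac{64}{35}y^4\le7.52 . \tag{11}
$$

Put $C(\theta)=D(\pi-\theta)-D(\theta)$. Then $C_3=\frac{1424}{105}\cos\theta+\frac{16}{35}\cos3\theta$, so $|C_3'|\le15$. The difference $C-C_3$ has degree at most $2K-3$ and modulus at most $7.52$. Bernstein's inequality gives $|C'|\le15+7.52(2K-3)\le15.04K$.

Eq. (1) gives $B\le B'\tan\theta/2K$ for $\theta<\pi/2$. Writing Eq. (8) as $D(2\theta)=4D(\theta)+4BC$ and differentiating, we obtain

$$
\frac{D'(2\theta)}{2\theta}\ \ge\ \frac{D'(\theta)}{\theta}+\frac{B'(\theta)}{\theta}\,\big[C(\theta)-7.52\tan\theta\big]. \tag{12}
$$

For $\theta\le0.3\pi$ we have $C\ge(0.7\pi)^2-D_3(0.3\pi)>3.86$. The bracket is therefore positive for $\theta\le0.15\pi$. Since $D'(\theta)/\theta\to2$ at the origin, iteration of Eq. (12) gives $D'(\theta)/\theta\ge2$ up to $0.3\pi$.

On the whole range $\theta\le0.3\pi$ the bracket exceeds $-6.5$. There $B'(\theta)/\theta$ increases with $\theta$ and decreases with $K$, so it is at most $\frac{35}{32}\sin^7(0.3\pi)/(0.3\pi)<0.264$. One more use of Eq. (12) gives $D'(\theta)/\theta>0.28$ up to $0.6\pi$. Beyond $0.6\pi$ we have $D\ge0.36\pi^2>368/105=D_3(\pi/2)\ge D(\pi/2)$. This proves the claim.

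## III. Flow equations with the sign generator

Let $P_0\le P_1\le\cdots$ be nested projectors. They define blocks $\Pi_0=P_0$ and $\Pi_l=P_l-P_{l-1}$. Write $H=H_b+H_c$, where $H_b=\sum_l\Pi_lH\Pi_l$ contains the same-scale couplings and $H_c$ the couplings between scales. The flow is

$$
H(\lambda)=U(\lambda)HU^\dagger(\lambda),\qquad \frac{dU}{d\lambda}=\eta U,\qquad \frac{dH(\lambda)}{d\lambda}=[\eta,H(\lambda)].
$$

Refs. [5–7] use Wegner's generator $[H_b(\lambda),H(\lambda)]$. Until Sec. VIII we use the sign generator [11,12],

$$
\eta(\lambda)=\sum_{l,l'}\operatorname{sgn}(l-l')\,\Pi_lH(\lambda)\Pi_{l'} . \tag{13}
$$

We recall its solution [13]. The operator $Y=U(\lambda)e^{-\lambda H}$ obeys $dY/d\lambda=(\eta-H(\lambda))Y$, and $\eta-H(\lambda)$ is block upper triangular. Hence $Y$ maps the range of each $P_l$ onto itself, and

$$
P_l(\lambda):=U^\dagger P_lU\quad\text{is the projector onto}\quad e^{-\lambda H}\operatorname{Ran}P_l . \tag{14}
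$$

The effective Hamiltonian at resolution $l$ is $P_lH(\lambda)P_l$. It is unitarily equivalent to the compression of $H$ to the space in Eq. (14). For unbounded $H$ we take Eq. (14) as the definition of the flow.

For a finite matrix this flow cannot stall. By Gaussian elimination, $\operatorname{Ran}P_l$ has a basis whose lowest nonzero spectral components are linearly independent. The space in Eq. (14) converges exponentially to the span of these components, which is invariant under $H$. Thus $H_c(\lambda)$ and $\eta$ decay exponentially, and $H(\lambda)$ has a block diagonal limit.

It remains to find which eigenvalues reach a given block, and how fast. Let $H$ be self-adjoint, and let $P=P_l$ have finite rank and range in the domain of $H$. Suppose that

$$
H\ \ge\ E_*P+\sigma(1-P),\qquad E_*<\sigma . \tag{15}
$$

Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H$ below $\sigma$, and $a_1(\lambda)\le a_2(\lambda)\le\cdots$ those of the effective Hamiltonian. We show that for every such $E_j$ and every $\lambda>0$,

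$$
0\ \le\ a_j(\lambda)-E_j\ \le\ \frac{E_j-E_*}{e^{2\lambda(\sigma-E_j)}-1}. \tag{16}
$$

The left inequality is the min-max principle. For the right one, lower $E_*$ slightly, which preserves Eq. (15), and pass to the limit at the end. After a shift of the energy we may then assume that $E_*=0$ and that $H^{-1}$ is bounded.

Let $F$ project onto the first $j$ eigenvectors, and let $R$ project onto $H^{1/2}e^{-\lambda H}\operatorname{Ran}P$. Take $u$ with $Ru=0$, and put $u_0=e^{-\lambda H}u$ and $g=H^{1/2}u_0$. Then $Pg=0$. Applying Eq. (15) to the vector $H^{-1}g$ gives

$$
\|u_0\|^2=\langle g,(1-P)H^{-1}g\rangle\le\sigma^{-1/2}\|g\|\,\|u_0\| .
$$

The mean energy of $u_0$ is thus at least $\sigma$, and Jensen's inequality gives $\|u\|\ge e^{\lambda\sigma}\|u_0\|$. Also $\|Fu\|\le e^{\lambda E_j}\|u_0\|$. Therefore

$$
\|F(1-R)\|^2\le\rho:=e^{-2\lambda(\sigma-E_j)}<1 . \tag{17}
$$

The last step is Knyazev's Rayleigh–Ritz argument [16]. For $f\in\operatorname{Ran}F$ put $w=Rf$. Eq. (17) gives $\|w\|^2\ge(1-\rho)\|f\|^2$, so these vectors $w$ form a $j$-dimensional space. Since $\|f\|\,\|Fw\|\ge\langle f,w\rangle=\|w\|^2$, we also have $\|Fw\|^2\ge(1-\rho)\|w\|^2$. The vectors $v=H^{-1/2}w$ lie in the space of Eq. (14) and satisfy

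$$
\frac{\langle v,Hv\rangle}{\|v\|^2}=\frac{\|w\|^2}{\langle w,H^{-1}w\rangle}\le\frac{E_j\|w\|^2}{\|Fw\|^2}\le\frac{E_j}{1-\rho}.
$$

The min-max principle now gives Eq. (16). This bound involves no level spacing, no matrix dimension and no upper bound on $H$.

## IV. Coupled scalar fields and the normal mode frequencies: Wavelet basis

Consider $N$ real scalar fields in $d$ space dimensions, with Hamiltonian

$$
\mathrm H=\frac12\int d^dx\,\Big[\sum_a\big(\pi_a^2+(\nabla\phi_a)^2\big)+\sum_{a,b}M_{ab}(x)\phi_a\phi_b\Big].
$$

Here $M(x)$ is any bounded real symmetric matrix with $M(x)\ge m^2$. The two-field model of Ref. [6] is the case $d=1$, $M_{11}=\mu^2$, $M_{22}=\nu^2$, $M_{12}=g^2/2$.

We expand the fields in the wavelet basis adapted to the spaces $(\mathcal H^l)^{\otimes d}$ and keep any finite set of basis functions. This includes the hard-wall truncations of Refs. [5,6] and the periodic truncation of Ref. [7]. The Hamiltonian becomes $\frac12(\pi^T\pi+\phi^T\Omega^2\phi)$, where $\Omega^2$ is the compression of $-\nabla^2+M$. Its eigenvalues $\omega_1^2\le\omega_2^2\le\cdots$ are the squared normal mode frequencies.

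We apply the flow of Eq. (13) to $\Omega^2$. The matrix $U(\lambda)$ is real orthogonal. Acting with it on both $\phi$ and $\pi$ is a canonical transformation that leaves $\pi^T\pi$ unchanged. By Sec. III, $\Omega^2(\lambda)$ converges to a matrix that is block diagonal in resolution.

The truncated space is invariant under the resolution projectors, which we again denote by $P_l$. Eq. (7) therefore survives the truncation:

$$
\Omega^2\ \ge\ m^2P_l+(m^2+4^l\pi^2)(1-P_l). \tag{18}
$$

Let $\omega_j^2(\lambda)$ be the eigenvalues of $P_l\Omega^2(\lambda)P_l$. Eq. (16) gives our first main result. **Every mode with $\omega_j^2<m^2+4^l\pi^2$ satisfies**

$$
0\ \le\ \omega_j^2(\lambda)-\omega_j^2\ \le\ \frac{\omega_j^2-m^2}{\exp\!\big[2\lambda(m^2+4^l\pi^2-\omega_j^2)\big]-1}. \tag{19}
$$

The same bound holds for all $K\ge3$, $N$, $d$ and $M(x)$, and for all volume and resolution truncations.

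No generator can have a higher threshold. For a free field on a circle of even length and at high enough resolution, any higher threshold would lie above $2^lL+1$ modes, while the block has only $2^lL$ eigenvalues.

If $M$ is constant and all fields are truncated alike, then $\Omega^2=h\otimes1+1\otimes M$, where $h$ is the truncated $-\nabla^2$. The second term drops out of both the sign generator and Wegner's generator, and commutes with them. The mass mixing is thus exactly unchanged by either flow. Eq. (19) then holds separately for each eigenvalue of $M$, with that eigenvalue in place of $m^2$.

As an illustration, the sixteen resolution 2 eigenvalues in Table III of Ref. [6] extend up to $10.7869$. All lie below the threshold $1+\pi^2=10.8696$, so all are covered by Eq. (19) with $l=0$.

## V. Coupled scalar fields and the decoupling of resolutions: Fourier basis

For constant $M$, on the line or the circle, we can control the entire spectrum. We keep all basis functions up to resolution $J$, where $1\le J\le\infty$. By Sec. IV it suffices to treat $h$, and we begin with $d=1$.

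The operator $h$ is diagonal in momentum, with eigenvalues

$$
E(q)=4^JD(q/2^J),\qquad -2^J\pi<q\le2^J\pi, \tag{20}
$$

and $E(q)=q^2$ for $J=\infty$. For $l<J$, the space $\mathcal H^l$ contains one unit vector for each $p\in(-2^l\pi,2^l\pi]$. By the refinement equation, this vector is supported on the aliases $q\equiv p\pmod{2^{l+1}\pi}$, with weights $W(q)=\prod_{j=l+1}^JA(q/2^j)$. By Eq. (14), the flow changes these weights to

$$
w(q)=\frac{W(q)\,e^{-2\lambda E(q)}}{\sum_{q'}W(q')\,e^{-2\lambda E(q')}} . \tag{21}
$$

Eq. (4) gives $W(p)\ge0.48$, and Eq. (10) shows that $p$ has the lowest energy among its aliases. The effective matrix at resolution $l$ therefore tends to one with eigenvalues $E(p)$, $p\in(-2^l\pi,2^l\pi]$. On the circle these are, by Eq. (10), exactly the lowest $2^lL$ eigenvalues of $h$. Thus every block receives the correct band of frequencies. For $K=3$, $J=2$ and unit mass, the top of the coarsest band is $1+16D_3(\pi/4)=11.325415$, the value listed in Ref. [7].

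Our second main result bounds the total remaining coupling. **For all $K\ge3$, all $J$ and $L$ including infinity, and all $\lambda\ge1$,**

$$
\|\Omega^2_c(\lambda)\|\le\frac{2}{3\lambda}\quad(d=1),\qquad \|\Omega^2_c(\lambda)\|\le\frac{4d}{3\lambda}\quad(d\ge2). \tag{22}
$$

To prove this, take $p\ge0$, and put $p'=p-2^{l+1}\pi$ and $\Delta_q=E(q)-E(p)\ge0$. Call the aliases other than $p$ and $p'$ far. They exist only for $l\le J-2$, and they have $E(q)\ge q^2\ge4^{l+1}\pi^2$. In that case $p/2^J\le\pi/4$, and Eq. (11) gives $E(p)\le1.06\cdot4^l\pi^2$. Hence $\Delta_q\ge29\cdot4^l$ for far $q$.

Eq. (21) gives $w(q)\le W(q)e^{-2\lambda\Delta_q}/0.48$. For $\lambda\ge1$ it follows that

$$
\Big[\sum_{q\ \rm far}w(q)\Delta_q^2\Big]^{1/2}\le\tau_l:=42\cdot4^l\,e^{-29\cdot4^l\lambda},\qquad \sum_l\tau_l<\frac{10^{-10}}\lambda . \tag{23}
$$

The squared norm of $(1-P_l(\lambda))hP_l(\lambda)$ is the supremum over $p$ of the energy variance,

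$$
\sum_{\{q,q'\}}w(q)w(q')\,[E(q)-E(q')]^2 .
$$

By Eq. (10), no far alias lies below $p'$ in energy. Pairs containing a far alias therefore contribute at most $\tau_l^2$. For the remaining pair, $W(p')\le W(p)$ gives $w(p')/w(p)\le e^{-2\lambda\Delta_{p'}}$, and so

$$
w(p)w(p')\le\frac1{4\cosh^2(\lambda\Delta_{p'})} . \tag{24}
$$

With $\kappa=\max_{u>0}u/(2\cosh u)=0.3313\ldots$, we conclude that

$$
\|(1-P_l(\lambda))\,h\,P_l(\lambda)\|\le\kappa/\lambda+\tau_l . \tag{25}
$$

Couplings that skip a resolution are much smaller. Let $[q]$ be the momentum of least modulus congruent to $q$ modulo $2^{l+2}\pi$, and let $h'$ be multiplication by $E([q])$. This operator is constant on each alias class of resolution $l+1$, so it preserves the range of $P_{l+1}(\lambda)$. The difference $E(q)-E([q])$ vanishes at $p$ and $p'$. By Eq. (10), it lies in $[0,\Delta_q]$ for far $q$. Hence

$$
\|(1-P_{l+1}(\lambda))\,h\,P_l(\lambda)\|\le\|(h-h')P_l(\lambda)\|\le\tau_l .
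$$

The blocks just below the diagonal have mutually orthogonal domains and ranges, so their sum has norm at most $\kappa/\lambda+\tau_0$. The rest of the lower triangle has norm at most $\sum_l\tau_l$. Adding the upper triangle proves Eq. (22) for $d=1$.

For $d\ge2$, $h$ is a sum of commuting one-dimensional operators, and Eq. (14) gives the projectors $P_l(\lambda)^{\otimes d}$. The block diagonal part of each one-dimensional operator commutes with these projectors. The remaining parts have total norm at most $2d/(3\lambda)$, and removing their block diagonal at most doubles this. This completes the proof of Eq. (22). The product form also shows that the coarse block receives the lowest mode of every alias class in any dimension.

## VI. The $\phi^4$ theory and the flow equation in wavelet basis

Consider a field of mass $\mu>0$ on a circle of integer length $L$, with Hamiltonian

$$
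\mathrm H=\mathrm H_0+gV,\qquad V=\int_0^L:\!\phi^4(x)\!:dx .
$$

Here $\mathrm H_0$ is the second quantization of $\omega=(\mu^2-\partial_x^2)^{1/2}$. We use one result of constructive field theory [17]. For every $g\ge0$, this operator is bounded below and essentially self-adjoint on the intersection of the domains of $\mathrm H_0$ and $V$. We denote the bottom of its spectrum by $\mathcal E(g)$.

As a basis of Fock space we take the occupation-number states of the one-particle scaling and wavelet functions. They lie in both domains. Put $\Lambda_l=(\mu^2+4^l\pi^2)^{1/2}$. Let $\mathcal P_l$ project onto the states that have fewer than $\Lambda_l/\mu$ quanta, all of them in $\mathcal H^l$. These projectors are nested and have finite rank, and they define the blocks of the flow.

Eq. (5) states that $\omega^2\ge[\mu P_l+\Lambda_l(1-P_l)]^2$. The square root is operator monotone, so $\omega\ge\mu P_l+\Lambda_l(1-P_l)$. Let $N_s$ and $N_w$ count the quanta in $\mathcal H^l$ and in its orthogonal complement. Second quantization gives

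$$
\mathrm H_0\ \ge\ \mu N_s+\Lambda_lN_w\ \ge\ \Lambda_l(1-\mathcal P_l). \tag{26}
$$

For any $0<\alpha<1$, write $\mathrm H=(1-\alpha)\mathrm H_0+\alpha[\mathrm H_0+(g/\alpha)V]$. Eq. (26) then gives Eq. (15) with

$$
E_*=\alpha\,\mathcal E(g/\alpha),\qquad \sigma_l=E_*+(1-\alpha)\Lambda_l . \tag{27}
$$

The inequality holds on the stated core and extends to the form domain by closure.

Let $E_j$ be the exact energy levels, and $E_j^{(l)}(\lambda)$ the eigenvalues of the finite effective matrix at resolution $l$. Eq. (16) gives our third main result. **At every coupling $g\ge0$, each level $E_j<\sigma_l$ satisfies**

$$
0\ \le\ E_j^{(l)}(\lambda)-E_j\ \le\ \frac{E_j-E_*}{\exp[2\lambda(\sigma_l-E_j)]-1}. \tag{28}
$$

Since $E_*$ does not depend on $l$, the threshold grows as $(1-\alpha)2^l\pi$. Every level of the continuum theory is therefore reproduced exactly, as $\lambda\to\infty$, by a block of finite resolution.

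Eq. (15) survives compression to any finite set of basis states. Eq. (28) thus also holds for the matrix flow of every such truncation, with the same $E_*$ and $\sigma_l$ and with $E_j$ the truncated levels.

## VII. Analysis of locality

Refs. [6,7] observe in small boxes that the effective coarse matrix remains nearly band diagonal. We now examine this property for the free field on the line.

In the limit found in Sec. V, the coupling between coarse oscillators at separation $n\ne0$ is

$$
\frac1\pi\int_0^\pi E(p)\cos(np)\,dp=(-1)^n\frac{E'(\pi)}{\pi n^2}+O(n^{-4}). \tag{29}
$$

By Sec. II, $E'(\pi)>0$ for every $J\ge1$. For $J=\infty$ the coupling is exactly $2(-1)^n/n^2$, the SLAC Laplacian [18]. The band structure is thus replaced by a power-law tail.

That exact decoupling requires nonlocal filters has been noted before, for example in Ref. [19]. We make the tradeoff quantitative, taking $J=\infty$. Let $u$ be any function whose integer translates are orthonormal, and let $P_u$ project onto their span. Define its residual coupling and its squared spread by

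$$
\epsilon=\|(1-P_u)\,\partial_x^2\,P_u\|,\qquad \ell^2=\min_{x_0}\int(x-x_0)^2|u|^2dx .
$$

We show that if $\epsilon\le1$ and $\ell$ is finite, then

$$
\epsilon\,\ell^2\ \ge\ 6/25 . \tag{30}
$$

The function $w=|\hat u|^2$ is continuous and vanishes at infinity. On almost every alias class its values sum to one, and the variance of $q^2$ is at most $\epsilon^2$. Let $\delta$ be the distance of $q$ from $\pi\mathbb Z$. Distinct aliases satisfy $|q^2-q'^2|\ge4\pi\delta$. The pair formula for the variance therefore gives

$$
16\pi^2\delta^2\,w(q)\,[1-w(q)]\le\epsilon^2,\qquad 8\pi^2\delta^2\Big[1-\sum_n w(q+2\pi n)^2\Big]\le\epsilon^2 .
$$

The second inequality, at $\delta\ge1$, shows that $w>9/10$ somewhere. On each side of that point there is an interval on which $w$ passes from $9/10$ to $1/10$ while staying between these values. By the first inequality, $\delta\le5\epsilon/(6\pi)$ on each interval, so its length is at most $5\epsilon/(3\pi)$. The squared change of $\sqrt w$ across it is $2/5$. Hence

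$$
\ell^2\ \ge\ \frac1{2\pi}\int\big[(\sqrt w\,)'\big]^2dq\ \ge\ \frac1{2\pi}\cdot2\cdot\frac25\cdot\frac{3\pi}{5\epsilon},
$$

which is Eq. (30).

Now let $u$ be the flowed scaling function. On each alias class it is the unit vector $v$ proportional to $\hat s(q)e^{-\lambda q^2}$. Differentiation gives

$$
\partial_pv=-2\lambda\,(q-\langle q\rangle)\,v+r,\qquad \|r\|^2\le\frac1{0.48}\sum_q|\hat s'(q)|^2 .
$$

The term $r$ contributes $O(1)$ to $\ell$, because $s$ has compact support. By Eq. (24), the variance of $q$ is at most $\pi^2/\cosh^2[4\pi\lambda(\pi-|p|)]$, apart from exponentially small terms from far aliases. The average of this function over $p$ is at most $1/(4\lambda)$. Together with Eq. (25), this gives

$$
\ell\le\sqrt\lambda+O(1),\qquad \limsup_{\lambda\to\infty}\epsilon\,\ell^2\le\kappa<\tfrac13 . \tag{31}
$$

Asymptotically, the flow is thus within a factor 1.4 of the bound that Eq. (30) places on every choice of coarse scaling function.

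## VIII. Analysis of Wegner's generator

We return to the generator of Refs. [5–7], in the translation-invariant setting of Sec. V with any finite $J$. The flow acts separately on the aliases modulo $2\pi$ of each momentum $p$.

We keep $h$ fixed and let the blocks rotate. Let $G$ be the block diagonal part of $h$ in the rotated blocks. A unit vector $v$ that spans a one-dimensional block, with energy $a=\langle v,hv\rangle$, obeys

$$
\frac{dv}{d\lambda}=-[G,h]v=-(G-a)r,\qquad \frac{da}{d\lambda}=-2\langle r,(G-a)r\rangle,\qquad r=(h-a)v . \tag{32}
$$

First take $d=1$. In one alias class the eigenvalues $E_1\le E_2\le E_3\le\cdots$ are at least $p^2$, $(2\pi-|p|)^2$, $(2\pi+|p|)^2,\dots$, and $E_1=E(p)$.

Let $v$ span the coarsest block, and suppose $|p|\le3\pi/4$. Then

$$
a(0)=D(p)\le D_3(3\pi/4)<9.92,\qquad E_1+E_2>20.97,\qquad E_2>15.42 .
$$

By Ky Fan's inequality, every unit vector orthogonal to $v$ has energy at least $E_1+E_2-a$. So $G-a\ge1.13$ on the finer blocks as long as $a\le9.92$. Eq. (32) then makes $a$ nonincreasing, and this condition persists.

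The inequality $(h-E_1)(h-E_2)\ge0$ gives $\|r\|^2\ge(a-E_1)(E_2-a)\ge5.5\,(a-E_1)$. Integrating Eq. (32), we obtain

$$
0\le a(\lambda)-E(p)\le10\,e^{-12\lambda},\qquad |p|\le3\pi/4, \tag{33}
$$

for every $K\ge3$, every volume and every finite resolution.

For $3\pi/4\le|p|\le\pi$ and $J\ge2$, consider the two coarsest blocks together. Each is one-dimensional. Their total energy $t$ starts at

$$
4D(p/2)+4D(\pi-p/2)\le8\big[\tfrac{295}{56}+\tfrac{184}{105}\cos p-\tfrac3{280}\cos2p\big]<33 .
$$

Ky Fan's inequality gives $G\ge8\pi^2-t$ on the remaining blocks. While $t\le33$, this exceeds both coarse energies by more than 12. In the sum of the two energy equations (32), the mutual terms cancel. Hence $dt/d\lambda\le-24\chi$, where $\chi$ is the squared Hilbert–Schmidt norm of the coupling to the remaining blocks.

The function $\chi$ is thus integrable and has a bounded derivative, so it tends to zero. Every limiting plane is invariant under $h$ and has trace below $33<E_3$. It is therefore the plane of the two lowest modes. With Eq. (33), this shows that the two coarsest blocks together retain every mode with $|p|\le\pi$.

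The conclusion changes in two space dimensions. Take $J=1$, so that the three types of product wavelets form the single fine block. At momentum $(p,p)$ with $0<p<\pi$, the energies are

$$
2E(p)+n\Delta,\qquad n=0,1,2,\qquad \Delta=E(2\pi-p)-E(p)>0 .
$$

The coarse vector starts with weights $(w_0,w_1,w_2)=(A^2,2AB,B^2)$ on these levels, where $A$ and $B$ are evaluated at $p/2$.

With only two blocks, Eq. (32) becomes $dv/d\lambda=-[(h-a)^2-\|r\|^2]v$. Since $a=2E(p)+\Delta(1-w_0+w_2)$,

$$
\frac{d}{d\lambda}\ln\frac{w_0}{w_1}=-2\Delta^2[1-2(w_0-w_2)],\qquad \frac{d}{d\lambda}\ln\frac{w_2}{w_1}=-2\Delta^2[1+2(w_0-w_2)] . \tag{34}
$$

Suppose $A<2/3$. Both ratios start at or below $\gamma=A/2B<1$. While they remain so, $w_0$ and $w_2$ are at most $\gamma/(1+\gamma)<1/2$, and Eq. (34) makes both ratios decrease exponentially. Hence $w_1\to1$, and

$$
a(\lambda)\to2E(p)+\Delta\qquad\text{whenever }\ \tfrac12<A(p/2)<\tfrac23 . \tag{35}
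$$

The matrix becomes block diagonal, but the lowest mode of this alias class ends in the fine block. For every $K$ the condition holds on an interval of momenta below $\pi$. For $K=3$ and $L=20$ it holds at $p=0.9\pi$, where $A=0.644$. Vanishing off-diagonal norms therefore do not certify the coarse spectrum. By Sec. V, the sign generator gives the lowest value $2E(p)$ at these momenta.

## IX. Conclusion and outlook

We have proved that a flow equation separates the resolutions of the Daubechies basis at every resolution cutoff. The argument rests on Eq. (5), which gives the fine degrees of freedom the largest kinetic energy bound that the number of coarse modes allows. It yields the same form of error estimate for quadratic theories in any dimension and for $\phi^4$ theory at any coupling. For constant mass matrices we have also bounded the rate of decoupling and, in one dimension, determined its cost in locality up to a factor 1.4.

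Some questions remain open. With walls or a position-dependent mass, we have not determined how modes above the threshold are distributed among the blocks. For Wegner's generator in one dimension, we have not proved the ordering within the two coarsest blocks for $|p|>3\pi/4$, nor the mutual decoupling of the finer blocks.

In the interacting theory, the threshold depends on the volume through $\mathcal E$, and Eq. (28) concerns the flow with all generated many-body terms retained. A volume-independent estimate, and a bound on the error made by discarding such terms, are the natural next steps.

## References

[1] K. G. Wilson, Phys. Rev. **140**, B445 (1965).

[2] I. Daubechies, Commun. Pure Appl. Math. **41**, 909 (1988); *Ten Lectures on Wavelets* (SIAM, 1992).

[3] S. D. Głazek and K. G. Wilson, Phys. Rev. D **48**, 5863 (1993).

[4] F. Wegner, Ann. Phys. (Leipzig) **506**, 77 (1994).

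[5] T. L. Michlin, W. N. Polyzou and F. Bulut, Phys. Rev. D **95**, 094501 (2017).

[6] M. Basak and R. Ratabole, *Hamiltonian Flow Equations in Daubechies Wavelet Basis*, arXiv:2501.13618.

[7] M. Basak, D. Chakraborty and N. Mathur, *An efficient Wavelet-Based Hamiltonian Formulation of Quantum Field Theories using Flow-Equations*, arXiv:2604.14594.

[8] M. Basak, D. Chakraborty, N. Mathur and R. Ratabole, arXiv:2601.18449.

[9] P. Fries, I. Reyes, J. Erdmenger and H. Hinrichsen, *Renormalization of lattice field theories with infinite-range wavelets*, arXiv:1811.05388.

[10] D. G. Lewis et al., *Organised multi-scale correlations in interacting QFT with Shannon wavelets*, arXiv:2611.40267.

[11] A. Mielke, Eur. Phys. J. B **5**, 605 (1998).

[12] C. Knetter and G. S. Uhrig, Eur. Phys. J. B **13**, 209 (2000).

[13] W. W. Symes, Physica D **4**, 275 (1982); P. Deift, T. Nanda and C. Tomei, SIAM J. Numer. Anal. **20**, 1 (1983).

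[14] A. Yu. Ulitskaya, *Fourier analysis in spaces of shifts*, arXiv:2208.03748; Sibirsk. Mat. Zh. **64**, 184 (2023); and the work of O. L. Vinogradov and A. Yu. Ulitskaya cited there.

[15] G. Beylkin, SIAM J. Numer. Anal. **29**, 1716 (1992).

[16] A. V. Knyazev, *Computation of Eigenvalues and Eigenvectors in Mesh Problems: Algorithms and Error Estimates* (1986), English translation arXiv:2612.00465; A. V. Knyazev and J. E. Osborn, SIAM J. Numer. Anal. **43**, 2647 (2006).

[17] E. Nelson, in *Mathematical Theory of Elementary Particles* (MIT Press, 1966), p. 69; J. Glimm and A. Jaffe, Phys. Rev. **176**, 1945 (1968); B. Simon and R. Høegh-Krohn, J. Funct. Anal. **9**, 121 (1972).

[18] S. D. Drell, M. Weinstein and S. Yankielowicz, Phys. Rev. D **14**, 487 (1976).

[19] J. Haegeman et al., *Rigorous free fermion entanglement renormalization from wavelet theory*, arXiv:1707.06243.
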